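\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Finding non-simplicial cones in tropical Grassmannians by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tropical Grassmannian; Gr\"obner fan; Straightening law}

\begin{abstract}
We give a computer-free proof of the theorem of Hofmann and Ren that the tropical Grassmannians $\G_{3,8}$ and $\G_{4,8}$, with their Gr\"obner fan structure, are not simplicial. Symmetry reduces the weights to four and three parameters respectively, and a few determinant identities then control the initial ideals in all degrees. The proof works over every field.
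\end{abstract}

\maketitle

\section{Introduction}

The tropical Grassmannian $\G_{d,n}$ consists of the weight vectors for which the initial ideal of the Pl\"ucker ideal contains no monomial. It is a subfan of the Gr\"obner fan. This subfan is simplicial for $d=2$ and for $(d,n)=(3,6)$ by work of Speyer and Sturmfels \cite{SS04}, and for $(3,7)$ by work of Herrmann, Jensen, Joswig and Sturmfels \cite{HJJS09}.

Hofmann and Ren \cite[Section 3]{HR18} discovered that the pattern ends with $\G_{3,8}$ and $\G_{4,8}$. They found a non-simplicial cone in each by random sampling, and certified the two cones with reduced Gr\"obner bases of $686$ and $1157$ elements, in degrees up to $6$ and $8$. Since then, all of $\G_{3,8}$ has been computed in characteristic zero \cite{BBRS24}, and non-simplicial cones have been found in the tropical flag variety of $5$-space \cite{BEW22}, again by machine. We know of no earlier proof by hand.

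The difficulty lies in the fan structure. The coarser structure given by matroid subdivisions has non-simplicial cones already on $\G_{3,6}$, but the Gr\"obner fan cuts each of them into three simplicial ones \cite{SS04,HJJS09}. One must therefore find a cone that is not cut by a relation of any degree. We do so with three elementary tools:
\begin{enumerate}
\item restriction to weights fixed by a group of permutations,
\item straightening with Pl\"ucker coordinates and a few quadrics,
\item comparison of lowest terms.
\end{enumerate}
In both cases we obtain a cone over a quadrilateral. We do not use, or describe, the particular cones sampled in \cite{HR18}.

The quadrics come from the classical condition for three lines to be concurrent. Adjoining such quadrics is a known remedy for non-prime initial ideals \cite{BLMM17,BMN21}, and the identities we straighten with are standard in invariant theory \cite{DP76,Stu93}. Our weights come from a division of eight points into pairs and halves, which Eur \cite{Eur26} has used for a different question on valuated matroids.

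\begin{convention}
Fix a field $\Bbbk$ and $d\in\{3,4\}$. Let $S$ be the polynomial ring over $\Bbbk$ in variables $p_B$, where $B$ runs over the $d$-subsets of $\{1,\dots,8\}$. Let $I\subseteq S$ be the ideal of relations among the maximal minors of a generic matrix with columns $v_1,\dots,v_8$. Initial forms consist of the terms of lowest weight. The \emph{Gr\"obner cones} of a homogeneous ideal are the closures of the sets of weights on which its initial ideal is constant, and these sets are their relative interiors. We use that initial ideals preserve the Hilbert function, and that
\begin{equation}\label{eq:iterate}
\initial_w(\initial_u(I))=\initial_{u+\varepsilon w}(I)\quad\text{for small }\varepsilon>0,
\end{equation}
see \cite[Sections 2.4 and 2.5]{MS15}. By the same two facts, the Gr\"obner complex of the Pl\"ucker ideal over a valued field, as in \cite{HR18}, agrees near the origin with the fan over the residue field. So nothing is lost by working without a valuation.

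We call $A_i=\{2i-1,2i\}$, $i=1,\dots,4$, the \emph{pairs}, and $A_1\cup A_2$ and $A_3\cup A_4$ the left and right \emph{half}. Weight vectors are functions of $B$. Let $F(B)$ and $F'(B)$ be the numbers of left and right pairs contained in $B$, let $\kappa(B)=|B\cap\{1,2,3,4\}|$, and let $E_r$ be the indicator function of $\kappa=r$. Finally, $H$ is the group of permutations that preserve each half and map pairs to pairs, and $\Fix$ is the space of $H$-invariant weight vectors.
\end{convention}

\section{Recognizing non-simplicial cones}

This section contains the three general facts that both cases share. The first provides points on $\G_{d,8}$, the second lets us restrict to $\Fix$, and the third identifies Gr\"obner cones.

\begin{lemma}\label{lem:points}
If $g,h>0$ and $\varphi\colon\{0,\dots,d\}\to\RR$ is convex, then $w=gF+hF'+\varphi(\kappa)$ lies on $\G_{d,8}$.
\end{lemma}

\begin{proof}
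We may assume $\varphi(0)=0$. Replace $v_{2i}$ by $v_{2i-1}+t^gv_{2i}$ on the left and by $v_{2i-1}+t^hv_{2i}$ on the right. Then multiply row $r$ of the left half by $t^{\varphi(r)-\varphi(r-1)}$. In the minor indexed by $B$, each pair yields a factor $t^g$ or $t^h$ after a column subtraction. By convexity, the lowest power of $t$ in the Leibniz expansion of what remains is $t^{\varphi(\kappa(B))}$, and it does not cancel because the entries are generic. Hence the minor has order $w(B)$ in $t$. The lowest coefficients of the minors are non-zero and form a zero of $\initial_w(I)$, which is thus monomial free.
\end{proof}

A cone is \emph{simplicial} if it is cut out of a linear space by inequalities whose linear forms are independent on that space. Equivalently, modulo its lineality space, it has as many rays as its dimension.

\begin{lemma}\label{lem:slice}
Let $u,w\in\Fix$ and $J=\initial_u(I)$, and suppose that $\initial_w(J)$ is monomial free. Let $C$ be the Gr\"obner cone of $J$ with $w$ in its relative interior. If $\G_{d,8}$ is simplicial, then so is $C\cap\Fix$.
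\end{lemma}

\begin{proof}
By \eqref{eq:iterate}, $C$ is the tangent cone at $u$ of a cone of $\G_{d,8}$. It arises by omitting inequalities, so it is simplicial. The group $H$ acts on $S$ by signed permutations of the variables and preserves $J$ and $w$. Hence it preserves $C$ and permutes the inner unit facet normals, taken in the span of $C$. On the invariant part of this span, each normal defines the same linear form as the average of its orbit. These averages are invariant and linearly independent.
\end{proof}

\begin{definition}
Let $L$ be a linear space of weights and $\sigma\subseteq L$ a full-dimensional cone. A polynomial $f$ is \emph{$L$-homogeneous} if the weights of all its monomials are the same linear form $\wt f$ on $L$. Unless stated otherwise, inequalities between such forms are meant on $\sigma$.

A family $\Theta$ of $L$-homogeneous polynomials is an \emph{adapted basis} for a homogeneous ideal $J$ if it is linearly independent modulo $J$, and every monomial $\mu$ is congruent modulo $J$ to a linear combination of elements $\theta\in\Theta$ with $\wt\theta\ge\wt\mu$.
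\end{definition}

The name is borrowed from \cite{KM19}. The next lemma is the usual argument for standard monomials.

\begin{lemma}\label{lem:adapted}
Let $\Theta$ be an adapted basis for $J$. Then the interior of $\sigma$ lies in the relative interior of a single Gr\"obner cone $C$ of $J$. Moreover, if $f$ is $L$-homogeneous and congruent to $\pm\theta$ with $\theta\in\Theta$, then $\wt f\le\wt\theta$ holds on all of $C\cap L$.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection of $S$ onto the span of $\Theta$ with kernel $J$. For a monomial $\mu$, let $\pi_0(\mu)$ be the part of $\pi(\mu)$ of weight $\wt\mu$, and extend $\pi_0$ linearly. If $w$ is interior to $\sigma$, then $\pi_0$ preserves $w$-weights and $\pi-\pi_0$ strictly raises them. So $\pi(f)=0$ implies $\pi_0(\initial_w f)=0$. Conversely, a $w$-homogeneous $f$ with $\pi_0(f)=0$ is the initial form of $f-\pi(f)\in J$. Thus $\initial_w(J)=\ker\pi_0$, which does not depend on $w$.

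If the inequality failed somewhere on $C\cap L$, it would fail at some $v\in L$ in the relative interior of $C$. Then $\theta=\initial_v(\theta\mp f)\in\ker\pi_0$, whereas $\pi_0(\theta)=\theta$.
\end{proof}

\begin{remark}\label{rem:lowest}
Polynomials are linearly independent if their lowest parts under some grading are. We will apply this after substituting $s_iv_{2i-1}+v_{2i}$ for $v_{2i}$, with new variables $s_i$, grading by the degree in the even columns. Call a column index of a minor \emph{single} if its partner does not occur in that minor. Passing to the lowest part leaves pairs unchanged, and it turns each single index $2i$ into $2i-1$ at the cost of a factor $s_i$.
\end{remark}

\section{Straightening in rank three}

In this section $d=3$. We construct an adapted basis for $I$ with respect to
\begin{align*}
L&=\{gF+hF'+eE_3+e'E_0\},\\
\sigma&=\{0\le e\le g,\ \ 0\le e'\le h,\ \ g\le h+e,\ \ h\le g+e'\}.
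\end{align*}

Identify $S/I$ with the algebra generated by the minors, and number the pairs modulo~$4$. Let $\ell_i=\det(v_{2i-1},v_{2i},\cdot\,)$. For any choice of vectors $z_j\in\{v_{2j-1},v_{2j}\}$, set
\[
P_{ij}=\ell_i(z_j),\qquad T_j=(-1)^j\det(z_k)_{k\ne j},\qquad X_i=(-1)^i\det(\ell_k)_{k\ne i}.
\]
Then $P_{ii}=0$, and every Pl\"ucker coordinate is some $\pm P_{ij}$ or $\pm T_j$. Cramer's rule and the product rule for determinants give
\begin{equation}\label{eq:cramer}
\sum_jP_{ij}T_j=0,\quad \sum_iX_iP_{ij}=0,\quad \det P=0,\quad X_iT_j=\pm\det(P_{kl})_{k\ne i,\,l\ne j}.
\end{equation}
For $A_j=\{a,b\}$ and linear forms $\alpha,\beta$, the Cauchy--Binet formula gives
\begin{equation}\label{eq:exchange}
\alpha(v_a)\beta(v_b)-\alpha(v_b)\beta(v_a)=\pm\det(\ell_j,\alpha,\beta).
\end{equation}
Whenever $\{i,j,k,l\}=\{1,2,3,4\}$, this writes $X_i$ as a difference of two products $P_{kj}P_{lj}$. We regard $X_i$ as an element of $S$ by choosing $j=i+2$. The weights are then $\wt T_j=0$ and
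\[
(\wt P_{ij})=\begin{pmatrix}\ast&g+e&g&g\\ g+e&\ast&g&g\\ h&h&\ast&h+e'\\ h&h&h+e'&\ast\end{pmatrix},
\qquad
\begin{aligned}\wt X_1=\wt X_2&=g+h+e',\\ \wt X_3=\wt X_4&=g+h+e.\end{aligned}
\]
The last two inequalities defining $\sigma$ say that our choice is a heaviest one:
\begin{equation}\label{eq:heaviest}
\wt X_i\ge\wt(P_{kj}P_{lj}),\quad\text{with equality for }j=i+2.
\end{equation}

\begin{definition}
A \emph{term} is a formal product of factors $P_{ij}$ with $i\neq j$, $T_j$ and $X_i$, where each $P_{ij}$ and $T_j$ carries its own choice of single indices. Forgetting these choices gives its \emph{shape}. Two terms are \emph{equivalent} if they have the same shape and use each single index equally often. A term is \emph{reduced} if its shape is divisible by none of
\begin{equation}\label{eq:forbidden}
P_{i,i+2}T_{i+2},\qquad X_iP_{i,i+2},\qquad P_{13}P_{24}P_{31}P_{42},\qquad X_iT_j.
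\end{equation}
\end{definition}

\begin{proposition}\label{prop:three}
Any system of representatives $\Theta$ for the equivalence classes of reduced terms is an adapted basis for $I$.
\end{proposition}

\begin{proof}
\emph{Spanning.} Let $N$ count the forms $\ell_i$ in a term: one for each $P_{ij}$ and three for each $X_i$.

A product in \eqref{eq:forbidden} has at most one single index from each pair, so it can be replaced using the corresponding identity in \eqref{eq:cramer}. This does not lower the weight. For the first and third identity, the reason is that $P_{i,i+2}$ has the least weight in its row. For the second it is \eqref{eq:heaviest}. In the fourth, each monomial of the minor has weight at least $g+2h$ if $i\le2$ and at least $2g+h$ otherwise, and we have $e'\le h$ and $e\le g$. Each replacement preserves $N$. It either removes a factor $X_i$, or keeps their number and lowers the number of factors $P_{i,i+2}$.

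Equivalent terms have the same weight and the same $N$. They are connected by exchanges, which replace two factors $\alpha(v_a)\beta(v_b)$ with single indices $\{a,b\}=A_j$ by $\alpha(v_b)\beta(v_a)$. We claim that the error \eqref{eq:exchange} consists of terms with no smaller weight and larger $N$. If both factors are entries of $P$, the error is $0$ or $\pm X_i$, and \eqref{eq:heaviest} applies. Otherwise we may assume that $\beta(v_b)=\det(v_q,v_r,v_b)$ is some $\pm T_k$ and, by symmetry, that $j\le2$. By Cauchy--Binet again, the error is
\[
\pm\bigl(\ell_j(v_q)\alpha(v_r)-\ell_j(v_r)\alpha(v_q)\bigr).
\]
In each non-zero summand, the new factor $\ell_j$ raises $N$ and contributes weight at least $g$, while the factor $\alpha$ loses weight at most $e\le g$. This proves the claim.

There are finitely many terms of each degree. By induction, every term is therefore a combination of elements of $\Theta$ of no smaller weight.

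\emph{Independence.} Apply Remark~\ref{rem:lowest}. The $X_i$ are unchanged, and the powers of the $s_i$ separate the classes of a given shape. It remains to show that the reduced shapes are independent as functions of four vectors $z_i$ and four linear forms $\ell_i$ over $\overline\Bbbk$, subject only to $\ell_i(z_i)=0$.

The scaling $(z_i,\ell_i)\mapsto(tz_i,t^{-1}\ell_i)$ gives $T_j,P_{ij},X_i$ the degrees $3,0,-3$. No reduced shape contains both a $T_j$ and an $X_i$, so a homogeneous relation involves no $X_i$ or no $T_j$. Interchanging vectors and forms swaps these two cases and preserves \eqref{eq:forbidden}. We may thus assume that no $X_i$ occurs.

The twelve functions $T_j$ and $P_{i,i\pm1}$ are algebraically independent, since $\ell_i$ can be prescribed freely on $z_{i-1}$ and $z_{i+1}$. By \eqref{eq:cramer}, $P_{j+2,j}$ is a Laurent polynomial in them, and its part of lowest degree in the $P_{i,i+1}$ is $-P_{j+2,j+1}T_{j+1}/T_j$. A reduced shape has the form $Q\prod_jT_j^{a_j}P_{j+2,j}^{b_j}$, where $Q$ is a monomial in the $P_{i,i\pm1}$, all $a_jb_j=0$, and some $b_j=0$. Its lowest part is
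\[
\pm Q\prod_jP_{j+2,j+1}^{b_j}\,T_j^{a_j-b_j+b_{j-1}}.
\]
Suppose that $(Q',a',b')$ gives the same Laurent monomial, and put $c=b-b'$. Then $a_j-a_j'=c_j-c_{j-1}$. If $c$ has a positive maximum at $j$, then $b_j>0$, so $a_j=0$ and the maximum is also attained at $j-1$. Going around the cycle makes all $b_j$ positive, a contradiction. By symmetry $c=0$, and then $a=a'$ and $Q=Q'$.
\end{proof}

\begin{corollary}\label{cor:three}
The interior of $\sigma$ lies in the relative interior of a Gr\"obner cone $C$ of $I$ whose initial ideal is monomial free, and $C\cap\Fix$ is not simplicial.
\end{corollary}

\begin{proof}
The first part follows from Proposition~\ref{prop:three} and Lemmas~\ref{lem:adapted} and~\ref{lem:points}. We may assume that $\Theta$ contains $P_{12}T_2$, $X_4$ and their mirror images under interchanging the halves. Now $P_{12}T_2$ is congruent to $-P_{13}T_3-P_{14}T_4$, of weight $g$, and $X_4$ to a difference of products $P_{13}P_{23}$, of weight $2g$. By Lemma~\ref{lem:adapted} and symmetry, the four forms
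\[
e,\qquad e',\qquad h+e-g,\qquad g+e'-h
\]
are non-negative on $C\cap L$. They cut out $\sigma$ near $(g,h,e,e')=(1,1,0,0)$, and $\sigma\subseteq C$, so they cut out $C\cap L$ near that point. Their only linear relation is that the first two and the last two have the same sum. Hence they define four distinct facets with dependent normals.

Finally, $H$ has six orbits on triples, and $\Fix$ is the direct sum of $L$ and the span of $1$ and $\kappa$. The latter lies in the lineality space of $C$.
\end{proof}

\section{Straightening in rank four}

In this section $d=4$. We first separate the two halves by passing to $J=\initial_u(I)$ with $u=E_0+E_4$. We then construct an adapted basis for $J$ with respect to
\[
L=\{gF+hF'-\tfrac e2E_2\},\qquad
\sigma=\{e\le g,\ \ e\le h,\ \ g\le h+e,\ \ h\le g+e\}.
\]
This $\sigma$ is a cone over a quadrilateral. Its rays are spanned by $(g,h,e)=(1,1,0)$, $(2,1,1)$, $(1,1,1)$ and $(1,2,1)$.

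Take generic scalars $x_i$ and generic plane vectors $y_i$, $i=1,\dots,8$, and write $\langle\cdot,\cdot\rangle$ for the determinant of two plane vectors. For indices in a common half, define the \emph{brackets}
\[
[i]=x_i,\qquad [ij]=x_iy_j-x_jy_i,\qquad [ijk]=\det\begin{pmatrix}x_i&x_j&x_k\\y_i&y_j&y_k\end{pmatrix}.
\]
Note that $[ij]$ is a plane vector.

\begin{lemma}\label{lem:J}
The ideal $J$ is the kernel of the homomorphism that fixes $p_{1234}$ and $p_{5678}$ and sends any other $p_{ijkl}$ to the corresponding minor of
\[
\begin{pmatrix}x_1&\cdots&x_4&0&\cdots&0\\ y_1&\cdots&y_4&y_5&\cdots&y_8\\ 0&\cdots&0&x_5&\cdots&x_8\end{pmatrix}.
\]
For $\kappa=1,2,3$, this minor is $\pm[i][jkl]$, $\pm\langle[ij],[kl]\rangle$, $\pm[ijk][l]$ respectively.
\end{lemma}

\begin{proof}
The last sentence is Laplace expansion. Replace the zero in column $i$ by $tz_i$, with new variables $z_i$. The minor indexed by $B$ then has order $u(B)$ in $t$. The lowest coefficients for $1234$ and $5678$ are algebraically independent over $\Bbbk(x,y)$, so the kernel in question is the ideal of relations among all lowest coefficients. In particular, it contains $J$.

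Each lowest coefficient retains the diagonal term of its minor. The monomials given by semistandard tableaux form a basis of $S/I$ and have distinct products of diagonal terms \cite[Section 3.1]{Stu93}. Their images are therefore independent, as a diagonal monomial order shows. Comparing Hilbert functions gives equality.
\end{proof}

The variables $p_{1234}$ and $p_{5678}$ are thus free modulo $J$. We leave them out of the straightening, and multiply the resulting basis by all monomials in them.

Put $X=[1][234]-[2][134]$, and let $X'$ be its mirror image on the right half. We have
\begin{equation}\label{eq:det}
\langle[ij],[kl]\rangle=[j][ikl]-[i][jkl]
\end{equation}
within each half, and for plane vectors $a,b,\alpha,\beta$,
\begin{align}
[1][23]-[2][13]&=-[3][12],\tag{R1}\\
[134][23]-[234][13]&=[123][34],\tag{R2}\\
[1][234]-[2][134]&=X,\tag{R3}\\
\langle a,\alpha\rangle\langle b,\beta\rangle-\langle b,\alpha\rangle\langle a,\beta\rangle&=\langle a,b\rangle\langle\alpha,\beta\rangle,\tag{R4}\\
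\langle[13],\alpha\rangle\langle[24],\beta\rangle-\langle[23],\alpha\rangle\langle[14],\beta\rangle&=\langle[12],\alpha\rangle\langle[34],\beta\rangle+[4][123]\langle\alpha,\beta\rangle,\tag{R5}\\
X[13]&=-[1][123][34]-[3][134][12].\tag{R6}
\end{align}
By homogeneity these can be checked at $x_i=1$, where $[ij]=y_j-y_i$ and $[ijk]=\langle[ij],[ik]\rangle$; the last one also follows from the first three. We will use their images under $H$ and their mirror images as well. Since $X=-\langle[12],[34]\rangle$, the group $H$ changes $X$ only by sign.

Every \emph{odd} bracket $[i]$ or $[ijk]$ has exactly one single index. Call a product $[i][jkl]$ within one half \emph{pure} if its two single indices lie in the same pair, and \emph{mixed} otherwise. By \eqref{eq:det}, if exactly $c$ of two left $2$-brackets $a,b$ are pairs, then
\begin{equation}\label{eq:types}
\langle a,b\rangle\ \text{ is }\
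\begin{cases}
0\text{ or }\pm X&\text{if }c=2,\\
\pm\text{ a mixed product}&\text{if }c=1,\\
\text{a combination of pure products}&\text{if }c=0.
\end{cases}
\end{equation}
Every left mixed product arises in this way, as $[i][ijk]=\langle[ij],[ik]\rangle$.

\begin{definition}
Consider a formal product of $X^m(X')^{m'}$, odd brackets, and determinants $\langle a,\alpha\rangle$ of a left and a right $2$-bracket. Let $b_1,b_3$ be its numbers of left $1$- and $3$-brackets, and $b_1',b_3'$ those on the right. It is a \emph{term} if
\[
b_1+m=b_3'+m'\qquad\text{and}\qquad b_3+m=b_1'+m'.
\]
For a term $\tau$, let $\nu(\tau)$ be the sum of $g$ for each left pair inside a bracket, $h$ for each right one, $2gm+2hm'$, and $-e/2$ for each determinant. Let $n_i$ be the number of odd brackets with single index in $A_i$, and let $\delta(\tau)$ be the maximum of
\begin{equation}\label{eq:delta}
\begin{aligned}
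&em,&\quad& em+(g-e)(m-m'-n_i)&\quad&(i=3,4),\\
&em',&& em'+(h-e)(m'-m-n_i)&&(i=1,2).
\end{aligned}
\end{equation}
The \emph{weight} of $\tau$ is the function $\wt\tau=\nu(\tau)-\delta(\tau)$ on $\sigma$.
\end{definition}

Terms with $m=m'=0$ are, up to sign, the images of the monomials, and they have the same weights as these. Each expression in \eqref{eq:delta} is additive in $\tau$, so
\begin{equation}\label{eq:super}
\wt(\tau_1\tau_2)\ge\wt\tau_1+\wt\tau_2.
\end{equation}
The products $ZZ'$ of a left and a right factor as in \eqref{eq:types} are terms, with weights
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
Z\,\backslash\,Z'&X'&\text{mixed}&\text{pure}\\\hline
X&2g+2h-e&2g+h-e&g+h\\
\text{mixed}&g+2h-e&g+h&g+h\\
\text{pure}&g+h&g+h&g+h
\end{array}
\end{equation}
The next lemma explains the correction $\delta$.

\begin{lemma}\label{lem:lift}
Every term $\tau$ is the image of an $L$-homogeneous polynomial whose weight on $\sigma$ is $\wt\tau$.
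\end{lemma}

\begin{proof}
This holds for the first row of \eqref{eq:table}: expand the first two entries by \eqref{eq:types} and (R4), and the third by (R3). Their weights fall short of $\nu$ by $e$, $e$ and $g$.

In general, we may assume $r=m-m'\ge0$, so that $b_1',b_3'\ge r$. The largest number of disjoint mixed products among the right brackets of $\tau$ is $\min(b_1',b_3',n_3,n_4)$. We can therefore choose $r$ disjoint products $Z_1',\dots,Z_r'$ on the right, of which $\min(r,n_3,n_4)$ are mixed and the others pure. Then $\tau$ is the product of $(XX')^{m'}$, the $XZ_k'$, and the image of a monomial. The total weight of these factors falls short of $\nu(\tau)$ by
\[
em+(g-e)\max(0,\,r-n_3,\,r-n_4)=\delta(\tau).\qedhere
\]
\end{proof}

The \emph{shape} of a term is obtained by replacing each single index $2i$ by $2i-1$ and forgetting how the $2$-brackets are matched into determinants. As before, two terms are \emph{equivalent} if they have the same shape and use each single index equally often. A term is \emph{reduced} if its shape is divisible by neither $X[13]$ nor $X'[57]$.

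\begin{proposition}\label{prop:four}
Any system of representatives for the equivalence classes of reduced terms, lifted to $S$ by Lemma~\ref{lem:lift}, yields an adapted basis for $J$.
\end{proposition}

\begin{proof}
\emph{Spanning.} A term that is not reduced can be rewritten by (R6). Equivalent terms have the same $\nu$ and $\delta$. They are connected by rematching two determinants and by exchanging two single indices from one pair. Up to symmetry, the errors of the non-trivial such moves are the right sides of (R1)--(R5). Here an identity between vectors is applied inside the determinant containing the $2$-bracket.

We check that passing from the left to the right side never lowers the weight of a term. The last column of the following table is read off from \eqref{eq:delta}.
\[
\begin{array}{l|cccc}
\text{change of}&\nu&m&(n_1,n_2)&\delta\\\hline
\text{(R1), (R2)}&g&0&(-1,1)&\le h-e\\
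\text{(R3)}&g&1&(-2,0)&\le\max(g,h-e)\\
\text{(R5), first summand}&2g&0&(0,0)&0\\
\text{(R6)}&0&-1&(1,1)&\le0
\end{array}
\]
As $h-e\le g$, these cases are settled. In (R4) and in the second summand of (R5), we remove two determinants containing $c$ left and $c'$ right pairs, say. This leaves $\delta$ unchanged and subtracts $cg+c'h-e$ from the weight. We then multiply by terms $ZZ'$ whose types are given by $c$ and $c'$ as in \eqref{eq:types}. By \eqref{eq:table} and $|g-h|\le e$, these have weight at least $cg+c'h-e$, so \eqref{eq:super} settles this case too.

The value of $\nu$ at $g=h=e=1$ strictly increases in (R1)--(R5), while (R6) preserves it and lowers $m+m'$. There are finitely many terms of each degree. By induction, every term is therefore a combination of representatives of no smaller weight.

\emph{Independence.} Apply Remark~\ref{rem:lowest} to the columns $(x_i,y_i)$. Then take the part of lowest degree in the second coordinates of $y_1,\dots,y_4$. This turns each determinant $\langle a,\alpha\rangle$ into the product of coordinates $a_1\alpha_2$ and leaves the other factors unchanged. A representative becomes a monomial in the $s_i$ times its shape, which is now a product of a left and a right polynomial in disjoint variables.

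By symmetry, it remains to show that the monomials in $X$ and
\[
[1],\quad[3],\quad[12]_1,\quad[13]_1,\quad[34]_1,\quad[123],\quad[134]
\]
that are not divisible by $X[13]_1$ are independent. Each of these seven polynomials involves a variable absent from its predecessors, so they are algebraically independent. By (R6), $X$ is a non-zero polynomial in the other six, divided by $[13]_1$. Sorting a linear relation by its degree in $[13]_1$ thus fixes the exponents of both $X$ and $[13]_1$, and the relation is trivial.
\end{proof}

\begin{corollary}\label{cor:four}
The interior of $\sigma$ lies in the relative interior of a Gr\"obner cone $C$ of $J$ whose initial ideal is monomial free, and $C\cap\Fix$ is not simplicial.
\end{corollary}

\begin{proof}
The first part follows from Proposition~\ref{prop:four}, Lemma~\ref{lem:adapted}, and Lemma~\ref{lem:points} applied to $u+\varepsilon w$ with $w$ interior to $\sigma$.

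The reduced terms $X[5][567]$ and $X[5][578]$ are alone in their classes and have weights $2g+h-e$ and $g+h$. Expanding the first by (R3) gives a binomial of weight $g+h$. The second equals $-\langle[12],[34]\rangle\langle[57],[58]\rangle$, and expanding it by (R4) gives a binomial of weight $2g-e$. By Lemma~\ref{lem:adapted}, the inequalities $e\le g$ and $g\le h+e$ hold on $C\cap L$. So do their mirror images, and hence $C\cap L=\sigma$.

The group $H$ has eight orbits on quadruples: four with $\kappa=2$ and one for each other value of $\kappa$. It follows that $\Fix=L\oplus\Lambda\oplus\RR\cdot FF'$, where $FF'$ is the pointwise product and $\Lambda$ is spanned by $1,\kappa,E_0,E_4$. By Lemma~\ref{lem:J}, $\Lambda$ lies in the lineality space of $C$. By (R4), $J$ contains a trinomial
\[
p_{1256}p_{1357}-p_{1356}p_{1257}\pm p_{1235}p_{1567},
\]
whose initial form on the interior of $\sigma$ consists of the first two monomials. The initial ideal of $C$ is monomial free, so these two have equal weight throughout $C$. They have equal weight on $L\oplus\Lambda$, but not under $FF'$. Therefore $C\cap\Fix=\sigma+\Lambda$, which has dimension three and four rays modulo $\Lambda$.
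\end{proof}

Together, the two cases give the result of Hofmann and Ren.

\begin{theorem}
Over every field, neither $\G_{3,8}$ nor $\G_{4,8}$ is simplicial as a subfan of the Gr\"obner fan. In particular, each has a maximal cone that is not simplicial.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:slice} to Corollary~\ref{cor:three} with $u=0$, and to Corollary~\ref{cor:four} with $u=E_0+E_4$. The second statement follows because faces of simplicial cones are simplicial.
\end{proof}

\end{document}
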